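\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Acc}{\mathcal A}
\newcommand{\Tcc}{\mathcal T}
\newcommand{\Zcc}{\mathcal Z}
\newcommand{\Scc}{\mathcal S}
\newcommand{\Icc}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbf e}
\newcommand{\tp}{\mathsf T}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Red}{\operatorname{Red}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Geometric Leaves of Symplectic Groupoids in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

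\begin{abstract}
The Chekhov--Fock map sends the Teichm\"uller space $\Tcc_{g,s}$, $s\in\{1,2\}$, to the space $\Acc_n$ of unipotent upper-triangular matrices of size $n=2g+s$. Brodsky et al.\ conjectured that its image is characterized by the condition $\rank(A+A^{\tp})\le4$ and a positivity condition. For $n=5,6$ they recovered the cluster structure of $\Tcc_{g,s}$ from that of $\Acc_n$ by coisotropic reduction. We prove the conjecture, with $3n-6$ explicit inequalities, and perform the reduction for all $n$. For even $n$, a sequence of mutations turns the reduction into a monomial map onto the torus of shear coordinates. For odd $n$, the reduction is the quotient of this torus by the hyperelliptic involution, so the shear coordinates require one square root. For odd $n\ge7$ this root is unavoidable: the quotient has no log-canonical coordinates at all.
\end{abstract}

\maketitle

\section{Introduction}

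Log-canonical coordinates for Bondal's symplectic groupoid of triangular bilinear forms were found in \cite{CS}. Their relation to shear coordinates on Teichm\"uller spaces was worked out in \cite{B} for matrices of size at most six. Here we establish this relation for matrices of every size.

Let $\Acc_n$ be the space of unipotent upper-triangular $n\times n$ matrices $A=(a_{ij})$. It is the space of objects of the symplectic groupoid of pairs $(B,A)$ with $BAB^{\tp}\in\Acc_n$, and therefore carries the \emph{Bondal Poisson bracket} \cite{Bondal}. We normalize this bracket as in \cite{Choi}, so that
\begin{equation}\label{eq:bondal}
\{a_{ij},a_{jk}\}=\tfrac12a_{ij}a_{jk}-a_{ik},\qquad i<j<k.
\end{equation}
Throughout, $n=2g+s$ with $s\in\{1,2\}$, and $m=\lfloor n/2\rfloor$. Chekhov and Fock \cite{CF} constructed a Poisson map $\varphi\colon\Tcc_{g,s}\to\Acc_n$ from the Teichm\"uller space with its Goldman bracket. The image of $\varphi$ is the \emph{geometric locus}. It has dimension $3n-6$, against $\binom n2$ for $\Acc_n$, and its points satisfy the \emph{rank condition} $\rank(A+A^{\tp})\le4$.

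In \cite{B}, the rank condition was solved in the cluster variables of $\Acc_n$ for $n=5,6$, and the shear coordinates were obtained by coisotropic reduction. It was conjectured there \cite[Section~7]{B} that for every $n$ the rank condition and a positivity condition characterize the geometric locus. Later, Choi \cite[Theorem~1]{Choi} showed that a birational Weyl group action permutes the irreducible components of the solution set transitively, so that it remains to find the reduction of one component. Outside the cluster setting, the geometric leaves were studied in \cite{CM}, and matrices satisfying the rank condition were related to ${\rm SL}_2$ character varieties in \cite{FW}.

We settle both the conjecture and the reduction problem for all $n$. The geometric locus is characterized by the rank condition and $3n-6$ explicit inequalities (Theorem~\ref{thm:locus}). The solution set of the rank condition has a coisotropic component $Z$ whose reduction is, birationally, the cluster Poisson variety of $\Tcc_{g,2}$ for even $n$, and the quotient of the cluster Poisson variety of $\Tcc_{g,1}$ by the hyperelliptic involution for odd $n$ (Theorem~\ref{thm:reduction}). For even $n$, the cluster structure is inherited as in the case $n=6$: after a sequence of mutations, $Z$ becomes a translate of a subtorus and the shear coordinates become signed monomials (Theorem~\ref{thm:even}). For odd $n\ge7$ no such seed exists, in contrast with $n=5$ (Theorem~\ref{thm:odd}).

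In Section~\ref{sec:cluster}, we fix conventions. In Section~\ref{sec:factor}, we factor $A+A^{\tp}$ along the layers of the $\Acc_n$-quiver. In Section~\ref{sec:locus}, we interpret the first step of this factorization in terms of two ideal polygons and prove the conjecture. Section~\ref{sec:rank} contains the reduction. Sections~\ref{sec:even} and~\ref{sec:odd} treat its cluster structure for even and odd $n$.

\section{Cluster varieties and coisotropic reduction}\label{sec:cluster}

Varieties are complex unless stated otherwise. A seed consists of a quiver with signed adjacency matrix $(b_{uv})$ and a torus with coordinates $x_v$ and bracket $\{x_u,x_v\}=b_{uv}x_ux_v$. The mutation at $v$ is given by
\[
x_v'=x_v^{-1},\qquad x_u'=x_u\bigl(1+x_v^{-\sgn b_{uv}}\bigr)^{-b_{uv}}\quad(u\ne v).
\]
It is biregular away from $x_v=-1$. For a Laurent monomial $M$ put $d_v(M)=\{\log M,\log x_v\}$ and $d(M)=\sum_vd_v(M)\e_v$, where the $\e_v$ are basis vectors. The map
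\begin{equation}\label{eq:mut}
M\longmapsto M(1+x_v)^{-d_v(M)}
\end{equation}
is an isomorphism from the group of monomials of a seed onto that of the mutated seed. We will also use monomials with half-integer exponents for which all $d_v$ are integers. They are characters of a finite cover of the torus, and \eqref{eq:mut} transports this cover to every seed.

\begin{Definition}
An irreducible subvariety $Z$ of a Poisson variety is \emph{coisotropic} if the Hamiltonian vector fields of the functions vanishing on $Z$ are tangent to $Z$. The rational functions on $Z$ annihilated by these vector fields form a Poisson field $\Red(Z)$, the \emph{reduction} of $Z$.
\end{Definition}

\section{Log-canonical coordinates and factorization of $A+A^{\tp}$}\label{sec:factor}

\subsection{The $\Acc_n$-quiver}

Let $n\ge5$. We label the vertices of the $\Acc_n$-quiver by unordered pairs of distinct residues modulo $n$. Arrows go from $\{a,b\}$ to those of $\{a-1,b\}$, $\{a,b-1\}$, $\{a+1,b+1\}$ that are vertices. The pairs at cyclic distance $k$ form the $k$th \emph{layer}, $1\le k\le m$. Let $T$ be the torus with coordinates $x_{ab}=x_{ba}$.

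To handle square roots, let $\widehat T$ be the torus with coordinates $\tau_{ij}=\tau_{ji}$, $i\ne j\in\Z/n$. Set $\tau_{ii}=1$ and define $\widehat T\to T$ by
\[
x_{ab}=\frac{\tau_{ab}\,\tau_{a+1,b+1}}{\tau_{a+1,b}\,\tau_{a,b+1}},\qquad\text{so that}\qquad
\tau_{ij}^2=\prod_{a=i}^{j-1}\prod_{b=j}^{i+n-1}x_{ab}\quad(i<j<i+n).
\]
This map is the quotient by the \emph{sign changes} $\tau_{ij}\mapsto\epsilon_i\epsilon_j\tau_{ij}$, $\epsilon_i=\pm1$.

Let $M=\prod x_{ab}^{f_{ab}}$, and put $f_{aa}=0$. The quiver gives $d_{ab}(M)=\nabla f_{a-1,b-1}-\nabla f_{ab}$, where $\nabla f_{ab}=f_{ab}+f_{a+1,b+1}-f_{a+1,b}-f_{a,b+1}$. For $M=\tau_{ij}$, the function $\nabla f$ equals $1$ at $\{i-1,j-1\}$ and $0$ at all other vertices. Hence
\begin{equation}\label{eq:deg}
d(\tau_{ij})=\e_{ij}-\e_{i-1,j-1}.
\end{equation}
For $1\le k\le n$ put
\[
w_{k,i}=\frac{\tau_{i+1-k,\,i+1}}{\tau_{i+1-k,\,i}}=\frac{\tau_{i,i+1}}{x_{i,i-1}x_{i,i-2}\cdots x_{i,i-k+1}},\qquad K_k=\prod_{i=1}^n(-w_{k,i}).
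\]
Then $K_{n+1-k}=K_k^{-1}$. By \eqref{eq:deg}, the bracket has corank $m$ and $K_1,\dots,K_m$ are independent Casimirs. The product of the variables in layer $k<m$ is $K_k/K_{k+1}$, and the product over layer $m$ is $(-1)^nK_m$.

We use the following result of \cite{CS}, see also \cite[Section~8.3]{B}: \emph{there is a Poisson map $A\colon\widehat T\to\Acc_n$ with $a_{i,i+1}=\sum_kw_{k,i}$.} The other entries of $A$ are determined by \eqref{eq:bondal}. (The opposite sign convention in \eqref{eq:bondal} replaces $a_{ij}$ by $(-1)^{i+j}(A^{-1})_{ij}$ and does not affect the rank condition.)

\subsection{The factorization}

Let $W_k$ be the $\Z\times\Z$ bidiagonal matrix with units on the diagonal and $(W_k)_{i,i+1}=w_{k,i}$. Such matrices are the whirls of \cite{LP}. Let $S_k$ be the matrix whose only nonzero entries are $(S_k)_{i,i+k}=\tau_{i,i+k}^{-1}$. For $0\le k\le m$ put $L^{(k)}=W_{k+1}\cdots W_{n-k}S_k$.

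For a rectangle $R\subset\Z^2$ let $\Phi(R)=\sum_\Lambda\prod_{(a,b)\in\Lambda}x_{ab}^{-1}$, where $\Lambda$ runs over the upper sets of $R$ in the product order. The entry $L^{(k)}_{ij}$ vanishes unless $k\le j-i\le n-k$. In this range
\begin{equation}\label{eq:L}
L^{(k)}_{ij}=\frac{\tau_{i-k,j-k}}{\tau_{i-k,i}\,\tau_{j-k,j}}\,\Phi(R^k_{ij}),\qquad R^k_{ij}=[i,j-k-1]\times[j,i+n-k-1].
\end{equation}
Indeed, $\tau_{j-k,j}L^{(k)}_{ij}$ is the sum of the products $w_{k_1,i}w_{k_2,i+1}\cdots$ over $k<k_1<\dots<k_{j-i-k}\le n-k$. Such a sequence corresponds to the upper set whose $p$th row has $k_p-k-p$ elements.

Formula \eqref{eq:L} shows that $L^{(k)}_{ij}=L^{(k)}_{j,i+n}$. Let $P_k$ and $D^{(k)}$ be the $n\times n$ matrices by which $W_k$ and $L^{(k)}$ act on $n$-periodic sequences. Then $D^{(k)}$ is symmetric. Write $\Scc_k$ for the set of symmetric matrices indexed by $\Z/n$ whose entries are zero at cyclic distance less than $k$ and nonzero at cyclic distance $k$. Call a matrix $I+\sum_{i\in\Z/n}w_iE_{i,i+1}$ with all $w_i\ne0$ \emph{cyclic}. A cyclic matrix has corank at most one.

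\begin{Lemma}\label{lem:factor}
We have $D^{(0)}=A+A^{\tp}$, and for $1\le k\le m$
\begin{equation}\label{eq:factor}
D^{(k-1)}=P_kD^{(k)}P_k^{\tp},\qquad D^{(k)}\in\Scc_k,\qquad\det P_k=1-K_k.
\end{equation}
The map $(P_2,\dots,P_m,D^{(m)})$ identifies $\widehat T$ with the set of all tuples of $m-1$ cyclic matrices and an element of $\Scc_m$.
\end{Lemma}

\begin{proof}
Both $W_{n-k+1}S_{k-1}$ and $S_kW_k^{\tp}$ have the entries $\tau_{ij}^{-1}$ for $j-i\in\{k-1,k\}$ and zeros elsewhere. Hence $L^{(k-1)}=W_kL^{(k)}W_k^{\tp}$. Since $D^{(k)}_{i,i+k}=\tau_{i,i+k}^{-1}$, we get \eqref{eq:factor}. The last assertion follows from $\tau_{i,i+k-1}=\tau_{i,i+k}/w_{k,i+k-1}$.

Let $L=L^{(0)}$, so that $L_{ii}=L_{i,i+n}=1$ and $L_{i,i+1}=a_{i,i+1}$. By \eqref{eq:bondal}, it remains to prove
\begin{equation}\label{eq:rec}
L_{i,j+1}=\tfrac12L_{ij}L_{j,j+1}+\{L_{j,j+1},L_{ij}\},\qquad i<j\le i+n-2.
\end{equation}
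Put $\omega_b=\tau_{b,j+1}/\tau_{bj}$. Then $L_{j,j+1}=\sum_{b\in\Z/n}\omega_b$ and $x_{bj}=\omega_{b+1}/\omega_b$. By \eqref{eq:deg}, a monomial $M=\prod x_{ab}^{f_{ab}}$ satisfies
\[
\{L_{j,j+1},\log M\}=\sum_b\omega_b\,(f_{b,j+1}-f_{b,j}+f_{b-1,j-1}-f_{b-1,j}).
\]
For the term $M_\Lambda$ of $L_{ij}$ we have $f=-\frac12$ on $\Lambda$ and $f=\frac12$ on $R^0_{ij}\setminus\Lambda$. Let the columns $j$ and $j+1$ of $\Lambda$ be $[\alpha,j-1]$ and $[\beta,j-1]$, and let its row $j-1$ be $[\gamma,i+n-1]$. Then
\[
\tfrac12L_{j,j+1}+\{L_{j,j+1},\log M_\Lambda\}=\sum_{b=j+1}^{\gamma}\omega_b+\sum_{a=\beta}^{j}\sgn(a-\alpha)\,\omega_a.
\]
If all columns except the $j$th are fixed, then $\alpha$ runs over $[\beta,j]$ and $M_\Lambda$ is proportional to $\omega_\alpha$. So the second sum contributes zero to \eqref{eq:rec}. The first sum is $\sum_{l>k_{j-i}}w_{l,j}$, where $(k_p)$ is the sequence corresponding to $\Lambda$. It contributes $L_{i,j+1}$.
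\end{proof}

\begin{Remark}
That the roots of $\det(A+zA^{\tp})$ are monomial Casimirs was shown in \cite{CSS}. Here they are the $K_k$, one for each factor of $L=W_1\cdots W_n$.
\end{Remark}

\section{Description of the geometric locus: Positivity condition}\label{sec:locus}

\subsection{Shear coordinates and pairs of polygons}

Take two $n$-gons with vertices $p_i$ and $q_i$, $i\in\Z/n$, and glue the side $(q_i,q_{i+1})$ to the side $(p_{i+1},p_i)$ for each $i$. The result is a surface of genus $g$ with $s$ punctures. Triangulations $\Delta_p$, $\Delta_q$ of the polygons give an ideal triangulation of this surface. For two equal fans, its dual is the ribbon graph $\Gamma_n$ of \cite{B,CF}.

Let $Y$ be the torus whose coordinates $y_e$ are the exponential shear coordinates of the $3n-6$ edges. It carries the Goldman bracket, which is given by the quiver of the triangulation. Its positive part is $\Tcc_{g,s}$; holes of zero perimeter (cusps) are allowed. The $(i,j)$ entry of $\varphi$ is the absolute trace $G_{ij}$ of the holonomy along the loop that crosses sides $i$ and $j$. If $\Delta_p=\Delta_q$, exchanging the polygons defines the \emph{hyperelliptic involution} $\iota$ of $Y$.

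Now let $p_i,q_i$ be vectors in $\C^2$, and let $[\,\cdot\,,\cdot\,]$ be the determinant. For $1\le a<b\le n$ put $\lambda_{ab}=\lambda_{ba}=[p_a,p_b]$ and $\mu_{ab}=\mu_{ba}=[q_a,q_b]$. The values of $\lambda$ on the sides and diagonals of $\Delta_p$ can be arbitrary nonzero numbers, and they determine $(p_i)$ up to ${\rm SL}_2$. The same holds for $\mu$ and $\Delta_q$. Thus such pairs of polygons, modulo ${\rm SL}_2\times{\rm SL}_2$ and the rescalings $(p_i,q_i)\mapsto(c_ip_i,c_i^{-1}q_i)$, form a torus $\widehat Y$ of dimension $3n-6$.

Equip $V=\C^2\otimes\C^2$ with the symmetric form $(p\otimes q,p'\otimes q')=[p,p'][q,q']$. We identify $p\otimes q$ with the operator $[q,\cdot\,]\,p$. Then $(F,F)=2\det F$, and $(F,F')=\operatorname{tr}(F^{-1}F')$ on ${\rm SL}_2$. Put
\[
\xi_i=p_i\otimes q_i,\qquad D_{ij}=(\xi_i,\xi_j)=\lambda_{ij}\mu_{ij},\qquad F_i=\xi_i+D_{i,i+1}^{-1}\,\xi_{i+1}\in{\rm SL}_2.
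\]
Projectively, $F_i$ sends $q_i$ to $p_{i+1}$ and $q_{i+1}$ to $p_i$, so the $F_i$ are gluing maps for the two polygons.

The shear coordinate of the diagonal $ac$ of a quadrilateral $abcd$ is the cross-ratio $[a,b][c,d]/([b,c][a,d])$. (The opposite convention inverts all $y_e$ and changes nothing below.) Let $a$ and $b$ be the vertices opposite side $i$ in $\Delta_p$ and $\Delta_q$. The quadrilateral $(p_i,F_iq_b,p_{i+1},p_a)$ gives the first formula in
\begin{equation}\label{eq:shear}
y_i=\frac1{D_{i,i+1}}\,\frac{\lambda_{i+1,a}}{\lambda_{ia}}\,\frac{\mu_{i+1,b}}{\mu_{ib}},\qquad
h_{ac}=\frac{\lambda_{ab}\lambda_{cd}}{\lambda_{bc}\lambda_{da}},\qquad
h'_{ac}=\frac{\mu_{ab}\mu_{cd}}{\mu_{bc}\mu_{da}}.
\end{equation}
The other two are the coordinates of the diagonal $ac$ of a cyclically ordered quadrilateral $abcd$ in $\Delta_p$ and in $\Delta_q$.

The coordinates $h,h'$ determine the polygons projectively, and the rescaling $\xi_i\mapsto c_i\xi_i$ multiplies $y_i$ by $c_i^{-2}$. Therefore the map $\widehat Y\to Y$ is the quotient by the sign changes $\xi_i\mapsto\epsilon_i\xi_i$. If $\Delta_p=\Delta_q$, the Pl\"ucker relation gives
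\begin{equation}\label{eq:shearD}
y_i=\frac{D_{i+1,a}}{D_{i,i+1}D_{ia}},\qquad
h_{ac}h'_{ac}=\frac{D_{ab}D_{cd}}{D_{bc}D_{da}},\qquad
(1+h_{ac})(1+h'_{ac})=\frac{D_{ac}D_{bd}}{D_{bc}D_{da}}.
\end{equation}

\subsection{The positivity condition}

For any $D\in\Scc_1$, let $P(D)$ be the cyclic matrix with $w_i=D_{i,i+1}^{-1}$. The matrix $P(D)DP(D)^{\tp}$ has diagonal entries $2$, so it equals $A+A^{\tp}$ for a unique $A=A(D)\in\Acc_n$. On $\widehat T$ we have $A=A(D^{(1)})$. On $\widehat Y$ the entries of $A(D)$ above the diagonal are $(F_i,F_j)$.

\begin{Definition}
A \emph{framing} of $A$ is a matrix $D\in\Scc_1$ such that $A=A(D)$ and $\rank D=\rank(A+A^{\tp})$. The second requirement is automatic if $P(D)$ is invertible.

Fix a triangulation $\Delta$ of the $n$-gon. A real matrix $D\in\Scc_1$ is \emph{positive} if $D_{ab}>0$ for all sides and diagonals $ab$ of $\Delta$, and
\begin{equation}\label{eq:pos}
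D_{ac}D_{bd}\ge\Bigl(\sqrt{D_{ab}D_{cd}}+\sqrt{D_{bc}D_{da}}\Bigr)^2
\end{equation}
for every diagonal $ac$ of $\Delta$ with surrounding quadrilateral $abcd$. We say that $A$ satisfies the \emph{positivity condition} if it has a positive framing.
\end{Definition}

\begin{Theorem}\label{thm:locus}
For every $n\ge3$, a matrix $A\in\Acc_n$ belongs to the geometric locus if and only if it satisfies the rank condition and the positivity condition. Moreover, $A(D)$ belongs to the geometric locus for every positive $D$ of rank at most $4$.
\end{Theorem}

\begin{proof}
Take $\Delta_p=\Delta_q=\Delta$. Any positive point of $Y$ lifts to a point of $\widehat Y$ with all $\lambda_{ab},\mu_{ab}>0$: choose positive polygons with the given $h,h'$ and rescale them. The $F_i$ then glue two ideal polygons into the given hyperbolic surface. Since $(F_i,F_j)>0$, we have $G_{ij}=(F_i,F_j)$, that is, $\varphi=A(D)$. Clearly $\rank D\le4$, and \eqref{eq:pos} follows from \eqref{eq:shearD} and $h+h'\ge2\sqrt{hh'}$.

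We check that $D$ can be chosen to be a framing. Choose the directions in which the edges spiral to the holes so that $\prod_ey_e=e^{\ell/2}$, where $\ell\ge0$ is the total perimeter. By \eqref{eq:shear}, $\prod_ey_e=\prod_iD_{i,i+1}^{-1}$. So $P(D)$ is invertible unless $n$ is even and both holes are cusps.

In this last case, let $X\in V$ be orthogonal to all $F_i$. Then $X=-F_i\operatorname{adj}(X)F_i$ for each $i$. Hence $X=\Pi X\Pi'$, where $\Pi=F_nF_{n-1}^{-1}\cdots F_2F_1^{-1}$ and $\Pi'=F_1^{-1}F_2\cdots F_{n-1}^{-1}F_n$. These are the parabolic holonomies around the cusps, with fixed points $p_1$ and $q_1$. It follows that $Xq_1\in\C p_1$, that is, $(X,\xi_1)=0$. Then $(X,\xi_i)=0$ for all $i$. So the $F_i$ and the $\xi_i$ span the same space, and their Gram matrices have equal rank.

Conversely, let $D$ be positive of rank at most $4$. It is the Gram matrix of nonzero null vectors of $V$, which have the form $p_i\otimes q_i$. So it comes from a point of $\widehat Y$. By \eqref{eq:shearD} and \eqref{eq:pos}, we have $y_i>0$, $hh'>0$ and $h+h'\ge2\sqrt{hh'}$. Hence all shear coordinates are real and positive. The positive lift of this point of $Y$ has Gram matrix $(\epsilon_i\epsilon_jD_{ij})$ for some signs $\epsilon_i$. These signs are all equal because $D_{i,i+1}>0$. Thus $A(D)$ is a value of $\varphi$.
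\end{proof}

\begin{Remark}
In cluster variables, the positivity condition is a system of $3n-6$ inequalities for the Laurent polynomials \eqref{eq:L} with $k=1$. It can also be read off from $A$. If $A=A(D)$ and $\psi_{i+1}=-\psi_i/D_{i,i+1}$, then $(\psi_1,\dots,\psi_n)$ is a null vector of $A+zA^{\tp}$ with $z=\psi_{n+1}/\psi_1$, and telescoping gives
\[
D_{ij}=-\frac1{\psi_i\psi_j}\sum_{i\le k\le l<j}a_{kl}\psi_k\psi_l,\qquad 1\le i<j\le n.
\]
\end{Remark}

\section{Solving the rank condition for all $n$}\label{sec:rank}

Let $n\ge5$. For $s\le k\le m$ put $r_k=\min(n,4+2(k-s))$. Consider tuples $(P_2,\dots,P_k,D^{(k)})$ of cyclic matrices and an element of $\Scc_k$, and define $D^{(l)}$ for $1\le l<k$ by \eqref{eq:factor}. Let $\Zcc_k$ be the set of tuples with $\rank D^{(l)}=r_l$ for $s\le l\le k$. By Lemma~\ref{lem:factor}, $\Zcc_m\subset\widehat T$. Let $\widehat Z$ be its closure. It is invariant under sign changes, and we denote its image in $T$ by $Z$. For $n=5,6$ this is the component called Case~1 in \cite{B}.

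We always have
\begin{equation}\label{eq:ranks}
2k\le\rank D^{(k)}\le\rank D^{(k-1)}+2.
\end{equation}
For the lower bound, note that the principal submatrix on $2k$ consecutive indices has the form $\left(\begin{smallmatrix}0&N\\N^{\tp}&0\end{smallmatrix}\right)$ with $N$ triangular and invertible. In particular,
\begin{equation}\label{eq:Zeven}
\widehat Z=\Zcc_m=\{\rank D^{(2)}\le4\}\qquad\text{for even }n.
\end{equation}

\begin{Theorem}\label{thm:reduction}
Let $n\ge5$.
\begin{enumerate}
\item $Z$ is an irreducible component of the solution set of the rank condition in $T$. It is coisotropic, of codimension $(m-s)(m-1)$.
\item Formulas \eqref{eq:shear} with $D=D^{(1)}$ give isomorphisms of Poisson fields
\[
\Red(Z)\cong\C(Y)\quad\text{for even }n,\qquad\Red(Z)\cong\C(Y)^\iota\quad\text{for odd }n.
\]
On the covers, the entries $a_{ij}$ become the geodesic functions $G_{ij}$.
\item Let $\widehat Z_+$ be the set of real points of $\widehat Z$ at which $D^{(1)}$ is positive. Then $A(\widehat Z_+)$ is the geometric locus for even $n$, and a dense subset of it for odd $n$.
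\end{enumerate}
\end{Theorem}

For odd $n$, the field $\C(Y)$ is thus obtained from $\Red(Z)$ by solving the quadratic equation \eqref{eq:shearD} for one pair $h_{ac},h'_{ac}$. We prove the theorem after three lemmas.

\begin{Lemma}\label{lem:base}
$\Zcc_s$ is irreducible. It is birational to $\widehat Y/\iota$ for odd $n$ and to $\widehat Y$ for even $n$, compatibly with sign changes.
\end{Lemma}

\begin{proof}
A symmetric matrix of rank $4$ is the Gram matrix of vectors spanning $V$, which are unique up to ${\rm O}(V)$. This group is generated by ${\rm SL}_2\times{\rm SL}_2$ and the exchange of the tensor factors. This proves the lemma for odd $n$.

For even $n$, $D^{(2)}$ is the Gram matrix of null vectors $\eta_i$ with $(\eta_i,\eta_{i+1})=0$ and $(\eta_i,\eta_{i+2})\ne0$; such polygons appear in \cite{AM}. The planes $\langle\eta_i,\eta_{i+1}\rangle$ are isotropic, and consecutive ones meet in a line. So they belong alternately to the two families of isotropic planes. We fix the order of the tensor factors by requiring the $i$th plane to be $p_i\otimes\C^2$ for odd $i$ and $\C^2\otimes q_i$ for even $i$. Let $i'$ be the odd and $i''$ the even element of $\{i-1,i\}$. Then $\eta_i=\rho_i\,p_{i'}\otimes q_{i''}$ with $\rho_i\in\C^*$. This parametrization shows that $\Zcc_2$ is irreducible.

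The matrix $D^{(1)}$ is the Gram matrix of the vectors $\xi_i=\eta_i+w_{2,i}\eta_{i+1}=p_i\otimes q_i$, where
\begin{equation}\label{eq:ears}
q_i=\rho_iq_{i-1}+w_{2,i}\rho_{i+1}q_{i+1}\quad(i\text{ odd}),\qquad
p_i=\rho_ip_{i-1}+w_{2,i}\rho_{i+1}p_{i+1}\quad(i\text{ even}).
\end{equation}
Suppose that $\Delta_p$ contains the diagonals $(a,a+2)$ for odd $a$, and $\Delta_q$ contains those for even $a$. At every point of $\widehat Y$, equations \eqref{eq:ears} then have a unique solution $\rho_i,w_{2,i}$, given by signed monomials in the coordinates $\lambda,\mu$. This defines an injective morphism $\widehat Y\to\Zcc_2$ with dense image.
\end{proof}

The next lemma passes from the sides of a closed polygon to its vertices, as one does with dual coordinates for scattering amplitudes.

\begin{Lemma}\label{lem:peel}
Let $G\in\Scc_{k-1}$, $2\le k\le m$. The factorizations $G=PG'P^{\tp}$, with $P$ cyclic and singular and $G'\in\Scc_k$, correspond bijectively to the vectors $\psi\in\ker G$ without zero entries, taken up to scale:
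\[
w_i=-\frac{\psi_{i+1}}{\psi_i},\qquad G'_{ij}=-\frac1{2\psi_i\psi_j}\sum_{a,b\in[i,j-1]}\psi_a\psi_bG_{ab}\quad(i\le j\le i+n).
\]
\end{Lemma}

\begin{proof}
The matrix $P$ is singular exactly when $w_i=-\psi_{i+1}/\psi_i$ for a periodic $\psi$, and then $P^{\tp}\psi=0$. Rescaling rows and columns, we may assume that $\psi=(1,\dots,1)$. The equation becomes $G=\nabla G'$. Summing it over $[i,j-1]^2$ gives the formula for $G'$.

Conversely, let $G\psi=0$. Then the sum over $[i,j-1]^2$ equals the sum over $[j,i+n-1]^2$, so the formula defines a symmetric matrix with $\nabla G'=G$. Its entries vanish at distance less than $k$, and $G'_{i,i+k}=-G_{i,i+k-1}\ne0$.
\end{proof}

\begin{Lemma}\label{lem:tower}
For $s<k\le m$, $\Zcc_k$ is a nonempty open subset of the projective bundle $\mathbb P(\ker D^{(k-1)})$ over $\Zcc_{k-1}$. For even $n$ it meets every fiber.
\end{Lemma}

\begin{proof}
On $\Zcc_k$ the matrix $P_k$ is singular, because $r_k>r_{k-1}$. So openness follows from Lemma~\ref{lem:peel} and \eqref{eq:ranks}. By induction, $\Zcc_{k-1}$ is irreducible.

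Write $G=D^{(k-1)}$ as the Gram matrix of vectors $\zeta_i$ spanning a nondegenerate space of dimension $r_{k-1}<n$. For even $n$, any $r_{k-1}$ consecutive $\zeta_i$ form a basis, by the proof of \eqref{eq:ranks}. For odd $n$ this holds at a general point. Indeed, $\Zcc_{k-1}$ is invariant under cyclic shifts, so the largest $t$ for which $\zeta_{i+1},\dots,\zeta_{i+t}$ are generically independent does not depend on $i$. Each vector is then a combination of the preceding $t$ vectors, so $t=r_{k-1}$. In both cases each $\zeta_i$ is a combination of the others, so a general $\psi\in\ker G$ has no zero entries.

It remains to show that $\rank G'=r_k$. For even $n$ this follows from \eqref{eq:ranks}. For odd $n$ and $k=m$, it holds because $\det G'=2\prod_iG'_{i,i+m}$.

Let $n$ be odd and $k<m$, so that $r_{k-1}=2k\le n-3$. Put $z_i=-\sum_{a=1}^{i-1}\psi_a\zeta_a$. The numbers $\psi_i\psi_jG'_{ij}=-\frac12(z_i-z_j,z_i-z_j)$ form the Gram matrix of the vectors $\bigl(z_i,1,-\frac12(z_i,z_i)\bigr)$ in the sum of our space and a hyperbolic plane. These vectors span unless $(z_i,z_i)$ is an affine function of $z_i$. In that case, taking differences, we find a vector $c$ with $(z_i,\zeta_i)=(c,\zeta_i)$ for all $i$.

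The $\psi\in\ker G$ for which such a $c$ exists form a linear subspace, and we show that it is proper. Let $\psi$ be the relation among $\zeta_1,\dots,\zeta_{2k+1}$. Then
\[
(z_i,\zeta_i)=-\sum_{a<i}\psi_aG_{ai}=\sum_{a\ge i}\psi_aG_{ai}.
\]
This vanishes for $i\notin[k,k+2]$ and equals $-\psi_1G_{1k}\ne0$ for $i=k$. So $c$ would be nonzero and orthogonal to $n-3\ge2k$ consecutive $\zeta_i$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
(1) By Lemmas~\ref{lem:base} and~\ref{lem:tower}, $\widehat Z$ is irreducible. The general fiber of $\Zcc_m\to\Zcc_s$ is irreducible of dimension
\[
f=\sum_{k=s}^{m-1}(n-r_k-1)=(m-s)(m-2).
\]
The codimension of $\widehat Z$ is $\binom n2-(3n-6)-f=(m-s)(m-1)$. On $\widehat Z$ we have $K_k=1$ for $k>s$. The functions $K_1,\dots,K_s$ are independent on $\widehat Z$, since $D^{(s)}$ can be rescaled and, for even $n$, $P_2$ is arbitrary. Where $P_1,\dots,P_s$ are invertible, the rank condition says that $\rank D^{(s)}\le4$. By \eqref{eq:ranks}, $\Zcc_m$ is open in the solution set there. So $\widehat Z$ is a component.

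The ideal of polynomials vanishing on the geometric locus is a Poisson ideal, because $\varphi$ is Poisson. It contains the $5\times5$ minors of $A+A^{\tp}$. Its pullback vanishes on $\widehat Z$, since positive points are Zariski dense in $\widehat Y$. Let $J$ be the ideal generated by this pullback and by the $K_k-1$, $k>s$. Then $\{J,J\}\subset J$ and $\{J,a_{ij}\}\subset J$. To prove coisotropy, it suffices to show that $dJ$ spans the conormal space at a general point of $\widehat Z$.

Consider a first-order deformation annihilated by $dJ$. It preserves the rank of $D^{(s)}$, so it is induced by a deformation of the vectors $\xi_i$ (odd $n$) or $\eta_i$ (even $n$). The equations $(\xi_i,\xi_i)=0$ have independent differentials. So do the equations $(\eta_i,\eta_i)=(\eta_i,\eta_{i+1})=0$, since any three consecutive $\eta_i$ are independent. Hence the deformation induces a tangent vector to $\Zcc_s$.

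For $k>s$ the matrix $P_k$ stays singular, and the formulas of Lemma~\ref{lem:peel} hold to first order. If $D^{(k-1)}$ does not vary, the variation of $(P_k,D^{(k)})$ is therefore determined by an element of $\ker D^{(k-1)}/\C\psi$. So the deformations annihilated by $dJ$ form a space of dimension at most $3n-6+f=\dim\widehat Z$, as required.

(2) The conormal space meets the kernel of the Poisson tensor in the span of the $dK_k$, $k>s$. So the Hamiltonian fields of $J$ span a distribution of rank $(m-s)(m-1)-(m-s)=f$. They annihilate the $a_{ij}$.

The field $\C(\widehat Y)$ is algebraic over the subfield generated by the $a_{ij}$. Indeed, a general $A(D)$ determines the $F_i$ up to ${\rm O}(V)$, and the vertices of the polygons are fixed points of the holonomies around the holes. Hence our distribution is the tangent distribution of the fibers of $\Zcc_m\to\Zcc_s$, and $\Red(\widehat Z)=\C(\Zcc_s)$.

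The reduced bracket and the Goldman bracket both restrict to the Bondal bracket on the functions $a_{ij}=G_{ij}$. A bracket extends uniquely to an algebraic extension, so they coincide. Now apply Lemma~\ref{lem:base} and take invariants under sign changes.

(3) On $\widehat Z$ we have $\rank D^{(1)}\le4$, so $A(\widehat Z_+)$ lies in the geometric locus by Theorem~\ref{thm:locus}. A nonempty fiber of $\Zcc_m$ over a real point of $\Zcc_s$ is a tower of open subsets of projective bundles defined over $\R$, so it has real points. By Lemmas~\ref{lem:base} and~\ref{lem:tower}, every positive point of $\widehat Y$ has a nonempty fiber if $n$ is even, and a general one does if $n$ is odd.
\end{proof}

\begin{Remark}
By \cite[Theorem~1]{Choi}, the reductions of the other components are conjugate to that of $Z$ under the Weyl group. Our proofs do not use this fact.
\end{Remark}

\section{Cluster structure of the reduction: Even $n$}\label{sec:even}

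\begin{Theorem}\label{thm:even}
Let $n=2m\ge6$. There is a sequence of mutations in the layers $3,\dots,m$, biregular at a general point of $Z$, that leads to a seed with the following properties.
\begin{enumerate}
\item $Z$ becomes a translate of a subtorus. It is a component of the set where $K_3=\dots=K_m=1$ and $(m-2)^2$ further Laurent monomials equal $-1$.
\item For suitable $\Delta_p,\Delta_q$, every shear coordinate is, up to sign, the restriction to $Z$ of a Laurent monomial in the cluster variables.
\end{enumerate}
Thus the reduction is a monomial map onto the cluster torus $Y$ of $\Tcc_{g,2}$.
\end{Theorem}

We first rewrite \eqref{eq:Zeven} as an equation in a unipotent group, and then simplify this equation by mutations.

\subsection{The rank condition in terms of words}

Put $r=n-4=2\nu$. Let $U\subset{\rm SL}_r$ be the group of lower unitriangular matrices, let $B$ be the group of upper-triangular matrices, and let $X_l(t)=I+tE_{l+1,l}$. Let $\sigma$ be the involution of ${\rm SL}_r$ that preserves $B$ and sends $X_l(t)$ to $X_{r-l}(t)$. Its fixed subgroup is ${\rm Sp}_r$.

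A \emph{word} is a sequence of letters $\alpha$, each with a \emph{level} $l\in[1,r-1]$ and a parameter $t_\alpha$. Its \emph{value} is the product of the matrices $X_l(t_\alpha)$. A \emph{chamber} is a pair $(\alpha',\alpha'')$ of letters of the same level $l$, in this order, with no letter of level $l$ between them.

\begin{Definition}
A word is \emph{adapted} to a seed if its parameters are monomials, the ratios $t_{\alpha'}/t_{\alpha''}$ for the chambers are distinct cluster variables $x_v$, and for each chamber $v=(\alpha',\alpha'')$ of level $l$
\begin{equation}\label{eq:adapted}
d_v(t_\alpha)=\begin{cases}-1&\text{if }\alpha\in\{\alpha',\alpha''\},\\
\hphantom{-}1&\text{if $\alpha$ has level $l\pm1$ and lies between $\alpha'$ and $\alpha''$},\\
\hphantom{-}0&\text{otherwise.}\end{cases}
\end{equation}
\end{Definition}

Regard $(a,b)\in\Z^2$ with $3\le b-a\le n-3$ as a letter of level $b-a-2$ and \emph{time} $a+b$. Let $\mathbf w$ be the word formed by the letters of times $0,\dots,n-1$, ordered by time; letters of equal time commute. Its chambers are the pairs $((a,b),(a+1,b+1))$ with $0\le a+b\le n-3$. We attach the vertex $\{a,b\}$ to such a chamber.

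Two letters define the same vertex exactly when they are related by a power of the map $(a,b)\mapsto(b,a+n)$. This map adds $n$ to the time and replaces the level $l$ by $r-l$. So the chambers form a set $\Icc$ of distinct vertices that contains no complete layer. By \eqref{eq:deg}, the map $M\mapsto d(M)|_{\Icc}$ from monomials in $\tau$ to $\Z^{\Icc}$ is surjective.

Put $\mathbf c_{ab}=\e_{a-1,b}+\e_{a,b-1}-\e_{ab}-\e_{a-1,b-1}$. The quiver gives $d(x_{ab})=\mathbf c_{ab}-\mathbf c_{a+1,b+1}$. Hence, starting from one letter on each level $l\le\nu$, we can choose monomials $t_{ab}$ on these levels such that
\[
t_{ab}/t_{a+1,b+1}=x_{ab},\qquad d(t_{ab})|_{\Icc}=\mathbf c_{ab}|_{\Icc}.
\]
Define the remaining parameters by $t_{b,a+n}=t_{ab}$ for $(a,b)$ of level $l<\nu$. They satisfy the same relations. Thus $\mathbf w$ is adapted to the initial seed. Let $H$ be its value.

\begin{Lemma}\label{lem:word}
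$\widehat Z$ is the set where $K_3=\dots=K_m=1$ and $H\sigma(H)=1$.
\end{Lemma}

\begin{proof}
The recurrence $W_{n-2}^{\tp}\cdots W_3^{\tp}\psi=0$ has order $r=n-4$. By \eqref{eq:Zeven}, a point lies in $\widehat Z$ exactly when all its solutions are $n$-periodic. Put $\psi^{(1)}=\psi$ and $\psi^{(l+1)}=W_{l+2}^{\tp}\psi^{(l)}$. Write $\psi^{(l)}_b=\gamma_{l,b}f_{l,b}$, where $\gamma_{l,b+1}=-w_{l+2,b}\gamma_{l,b}$ and the normalization is such that $\gamma_{l+1,b}/\gamma_{l,b}=t_{b-l-2,b}$. The recurrence becomes
\[
f_{l,b}=f_{l,b-1}+t_{b-l-2,b}\,f_{l+1,b}\quad(l<r),\qquad f_{r,b}=f_{r,b-1}.
\]
So the row vector $(f_1,\dots,f_r)$ is multiplied by the letters in order of time, and one period takes time $2n$. Also $\gamma_{l,b+n}=K_{l+2}\gamma_{l,b}$. The monodromy is therefore trivial exactly when $K_3=\dots=K_m=1$ and the letters of times $0,\dots,2n-1$ have product $1$. The first condition implies $t_{b,a+n}=t_{ab}$ on all levels, and then this product is $H\sigma(H)$.
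\end{proof}

\subsection{The mutation sequence}

The value of a word is preserved by commuting adjacent letters whose levels differ by at least two. It is also preserved by the \emph{braid move} and the \emph{merge}:
\begin{align*}
X_l(t_1)X_{l\pm1}(t_2)X_l(t_3)&=X_{l\pm1}\Bigl(\frac{t_2t_3}{t_1+t_3}\Bigr)X_l(t_1+t_3)X_{l\pm1}\Bigl(\frac{t_1t_2}{t_1+t_3}\Bigr),\\
X_l(t_1)X_l(t_3)&=X_l(t_1+t_3).
\end{align*}
That these moves correspond to mutations is known from \cite{FG}. We need the following form of this fact.

\begin{Lemma}\label{lem:moves}
A braid move or a merge turns an adapted word into a word adapted to the seed mutated at the chamber $v$ with $x_v=t_1/t_3$.
\end{Lemma}

\begin{proof}
We have $d_v(t_1)=d_v(t_3)=-1$ and $d_v(t_2)=1$, and $d_v$ vanishes on the other parameters. By \eqref{eq:mut}, the new parameters are monomials of the new seed. The neighboring chamber variables of level $l$ are multiplied by $(1+x_v^{-1})^{-1}$ on the left and by $1+x_v$ on the right. In a braid move, the two chamber variables involving $t_2$ are multiplied by the same factors in the opposite order, and the middle variable becomes $x_v^{-1}$. This is the mutation rule.

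To verify \eqref{eq:adapted}, treat the parameters as independent variables with the bracket $\{t_\alpha,t_\beta\}_0=\frac12C_{\alpha\beta}t_\alpha t_\beta$ for $\alpha$ before $\beta$. Here $C_{\alpha\beta}$ is the Cartan matrix entry of the two levels. Condition \eqref{eq:adapted} says that $\{t_\alpha,x_u\}=\{t_\alpha,x_u\}_0$ for all chambers $u$. By the chain rule, the two brackets then agree between any function of the parameters and any function of the chamber variables. A direct check shows that the moves are Poisson maps for $\{\,,\}_0$. So \eqref{eq:adapted} persists.
\end{proof}

Let $w_0$ be the longest permutation of $r$ elements. Let $u$ be the inverse of the permutation $[1,r,2,r-1,\dots,\nu,\nu+1]$. It has length $\nu(\nu-1)$, and $uw_0u^{-1}=(1\,2)(3\,4)\cdots(r-1\ r)$. Choose a reduced word $\mathbf u$ for $u$. Let $\mathbf u^*$ be obtained by reversing $\mathbf u$ and replacing each level $l$ by $r-l$, and put $\mathbf o=(1,3,\dots,r-1)$. Then $\mathbf u\mathbf u^*\mathbf o$ represents $w_0$. It has length $\binom r2$, so it is reduced.

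The letters of $\mathbf w$ of times $0,\dots,r-1$ form a reduced word for $w_0$, and those of time $n-1$ form $\mathbf o$. A reduced word for $w_0$ can \emph{absorb} the next letter: use commutations and braid moves to make it end with a letter of the same level, and then merge. Our mutation sequence has two stages.
\begin{itemize}
\item[(I)] Absorb the letters of times $r$ and $r+1$.
\item[(II)] Absorb the letters of time $r+2$, and transform the reduced word into $\mathbf u\mathbf u^*\mathbf o$.
\end{itemize}
The final word is $\mathbf u\mathbf u^*\mathbf o\mathbf o$. Pair each letter $\alpha$ of $\mathbf u$ with its mirror image $\alpha^*$ in $\mathbf u^*$. Pair each letter $\alpha$ of the first $\mathbf o$ with its copy $\alpha^*$ in the second. Consider the monomial equations
\begin{equation}\label{eq:toric}
K_3=\dots=K_m=1,\qquad t_{\alpha^*}/t_\alpha=-1\quad\text{for all $\nu^2$ pairs}.
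\end{equation}
They are invariant under sign changes. They imply $H=b\,\sigma(b)^{-1}$, where $b$ is the value of $\mathbf u$, and hence $H\sigma(H)=1$.

\begin{Lemma}\label{lem:point}
There is a point of $\widehat T$ at which the mutation sequence is biregular and \eqref{eq:toric} holds.
\end{Lemma}

\begin{proof}
For each reduced word for $w_0$, the value map is an open embedding of the torus of parameters into $U\cap Bw_0B$ \cite{BFZ}. Let $U^\circ$ be the intersection of the images. Put $U^-=\{X\in U\mid X\sigma(X)=1\}$, and let $U_{\mathbf o}$ be the group generated by the $X_l(t)$ with odd $l$. We first show that $U^-U_{\mathbf o}$ meets $U^\circ$.

Every ${\rm Sp}_r$-orbit of flags meets the open cell $UB/B$. Indeed, its closure contains a flag fixed by the Borel subgroup $B\cap{\rm Sp}_r$. This subgroup contains a regular unipotent element of ${\rm SL}_r$, so that flag is $B$.

Let $b$ and $c$ be values of $\mathbf u$ and $\mathbf o$ with nonzero parameters. Then $b\,\sigma(b)^{-1}c\in Bw_0B$. So the flags $\mathcal F=b^{-1}B$ and $\mathcal F'=\sigma(b)^{-1}cB$ are opposite, and $\mathcal F'$ has the same even-dimensional subspaces as $\sigma\mathcal F$. Both properties are preserved by ${\rm Sp}_r$. After a general translation by ${\rm Sp}_r$, all $r!$ flags of the apartment through $\mathcal F$ and $\mathcal F'$ lie in $UB/B$. The translated flags again have the displayed form, with new $b\in U$ and $c\in U_{\mathbf o}$.

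Each reduced word for $w_0$ defines a gallery from $\mathcal F$ to $\mathcal F'$ in this apartment. The representatives in $U$ of consecutive flags differ by a right factor $X_l(t)$ with $t\ne0$. Hence $b\,\sigma(b)^{-1}c\in U^\circ\cap U^-U_{\mathbf o}$.

Via the exponential map, $U^-$ is an affine space of dimension $\binom r2-\nu^2=\nu(\nu-1)$. The products $b\,\sigma(b)^{-1}$, where $b$ is a value of $\mathbf u$ with nonzero parameters, depend injectively on these $\nu(\nu-1)$ parameters. So they are dense in $U^-$. We can therefore give $\mathbf u\mathbf u^*\mathbf o\mathbf o$ nonzero parameters with $t_{\alpha^*}=-t_\alpha$ such that the value $H_1$ of $\mathbf u\mathbf u^*\mathbf o$ lies in $U^\circ$.

Now assign small nonzero numbers to the letters of times $r$, $r+1$, $r+2$. Dividing $H_1$ on the right by these letters, one at a time, we stay in $U^\circ$. Factor the result along the letters of times $0,\dots,r-1$. This gives numerical parameters for $\mathbf w$. Throughout (I) and (II) the current reduced word has its value in $U^\circ$, so no sum $t_1+t_3$ vanishes.

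Extend these numbers by $t_{b,a+n}=t_{ab}$. Choose a point of $\widehat T$ with $x_{ab}=t_{ab}/t_{a+1,b+1}$ in the layers $3,\dots,m$. There $K_3=\dots=K_m=1$, and the monomials $t_{ab}$ differ from our numbers by factors $\kappa_l=\kappa_{r-l}$ depending only on the level. Such a rescaling commutes with the moves and preserves \eqref{eq:toric}.
\end{proof}

\subsection{Shear coordinates as monomials}

For $0\le k\le r$ put $i_k=-1-\lfloor k/2\rfloor$ and $j_k=1+\lceil k/2\rceil$. The intervals $[i_k,j_k]$ are nested, and $j_k-i_k=k+2$.

\begin{Lemma}\label{lem:zigzag}
The functions $w_{2,a}$, $D^{(2)}_{a,a+2}$ $(a\in\Z/n)$ and $D^{(2)}_{i_kj_k}$ $(0<k<r)$ are monomials in the final seed.
\end{Lemma}

\begin{proof}
A monomial that Poisson commutes with all chamber variables keeps both properties under the moves. By \eqref{eq:deg}, this applies to $w_{2,a}$ and to $D^{(2)}_{a,a+2}=\tau_{a,a+2}^{-1}$.

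Fix $k$, and write $i=i_k$, $j=j_k$, $R=R^2_{ij}$. Let $\delta$ be the minor with rows $k+1,\dots,r$ and columns $1,\dots,r-k$ in the product of the letters of times $0,\dots,r+1$. It is a sum over families of nonintersecting paths. The $p$th path, $1\le p\le r-k$, uses letters of levels $p+k-q$, $1\le q\le k$, at times that increase strictly in both $p$ and $q$. The earliest family uses exactly the letters in $R$, whose last time is $r-2$ or $r-1$. Every other family is obtained by shifting an upper set of $R$ by $(1,1)$. Thus $\delta=\Phi(R)\prod_{\alpha\in R}t_\alpha$.

By \eqref{eq:L}, $D^{(2)}_{ij}=M\delta$ for an initial monomial $M$. On $\Icc$ we have
\[
d(M)=d(\tau_{i-2,j-2})-\sum_{(a,b)\in R}\mathbf c_{ab}=\e_{i-1,j-1}+\e_{j-2,i+n-2}.
\]
The first vertex on the right is not in $\Icc$. The second is the chamber $v$ of level $r-k$ that begins at the last letter of this level taking part in stage (I). So $M$ commutes with all variables mutated in (I). After that stage it is still a monomial, and $d(M)=\e_v$ on the chambers.

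After stage (I), $\delta$ is a corner minor of the value of a reduced word for $w_0$. In the wiring diagram of this word, color the strands that start in positions $k+1,\dots,r$. Then $\delta$ is the product of the $t_\alpha$ over the crossings of a colored strand with an uncolored one \cite{BFZ}. At each such crossing the colored strand descends.

Along a strand, consider the vector $\e_{\rm above}-\e_{\rm below}$ of the two adjacent regions, counting a region as zero if it is not a chamber of the whole word. By \eqref{eq:adapted}, this vector changes by $-d(t_\alpha)$ when the strand descends at $\alpha$, and by $d(t_\alpha)$ when it ascends. Its sum over the colored strands is $0$ at the beginning of the reduced word and $\e_v$ at its end. Hence $d(\delta)=-\e_v$ on the chambers. So $M\delta$ is a monomial that commutes with all chamber variables, and it remains a monomial through stage (II).
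\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
(1) In the final torus, take the component of the set \eqref{eq:toric} through the point of Lemma~\ref{lem:point}. It is a translate of a subtorus of codimension at most $\nu+\nu^2=(m-2)(m-1)$. By Lemma~\ref{lem:word}, it lies in $\widehat Z$ near that point. By Theorem~\ref{thm:reduction}(1), it is the transform of $\widehat Z$.

(2) In the notation of Lemma~\ref{lem:base}, $D^{(2)}_{ab}=\pm\rho_a\rho_b\lambda_{a'b'}\mu_{a''b''}$. The chords $(i_k',j_k')$ and the chords $(a,a+2)$ with odd $a$ are pairwise noncrossing. Let $\Delta_p$ contain them. Choose $\Delta_q$ in the same way from $(i_k'',j_k'')$ and even $a$. By \eqref{eq:ears}, the functions of Lemma~\ref{lem:zigzag} are characters of $\widehat Y$ up to sign.

These functions separate the points of $\widehat Y$. Indeed, they give the Gram matrix of the basis $\eta_{-1},\dots,\eta_2$. Suppose that the $\eta_a$ are known for $a\in[i,j]=[i_k,j_k]$, and that the next interval is, say, $[i,j+1]$. The vector $\eta_{j+1}$ lies in the isotropic plane through $\eta_j$ that does not contain $\eta_{j-1}$. Since $(\eta_i,\eta_j)\ne0$, it is determined by its products with $\eta_{j-1}$ and $\eta_i$, which are on our list. At $k=r$ one vector remains. It lies on the intersection line of two known planes, and its scale is fixed by an entry $D^{(2)}_{a,a+2}$. Thus $D^{(2)}$ and $P_2$ are determined.

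Characters that separate the points of a torus generate its character group. So each shear coordinate is, up to sign, the restriction to $\widehat Z$ of a monomial of the final seed. Sign changes preserve $\widehat Z$ and the shear coordinates, and they multiply monomials by constants. They therefore fix these monomials, which are then Laurent monomials in the cluster variables.
\end{proof}

\begin{Example}
For $n=6$, the word $\mathbf w$ has three letters and our sequence is a single mutation. The variables of \cite{B} are $a_i=x_{i-1,i}$, $b_i=x_{i-1,i+1}$ and $c_i=x_{i,i+3}$. Formulas \eqref{eq:L}, \eqref{eq:shear} and \eqref{eq:ears} give the shear coordinates $a_i$ and $b_{i-1}/(1+c_i^{-1})$. After a cyclic shift of indices, the mutation is at $c_1$, and \eqref{eq:toric} reads $c_2'=c_3'=-1$. The shear coordinates become $a_i'$, $b_2'$, $b_3'$, $b_5'$, $b_6'$, $-c_1'b_1'$ and $-c_1'b_4'$, in agreement with \cite[Section~8.4]{B}.
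\end{Example}

\section{Cluster structure of the reduction: Odd $n$}\label{sec:odd}

For $n=5$, the component $Z=\{K_2=1\}$ is a translate of a subtorus, so $\Red(Z)$ has log-canonical coordinates even before the square root is taken. This case is exceptional. The obstruction is the dual complex of the quotient of a torus by an involution; compare \cite[Example~9.1]{MM}.

\begin{Theorem}\label{thm:odd}
Let $n\ge7$ be odd. The field $\Red(Z)$ is not generated by algebraically independent functions $z_a$ with $\{z_a,z_b\}\in\C z_az_b$. In particular, it is not the function field of a cluster Poisson variety, and no sequence of mutations biregular at a general point of $Z$ turns $Z$ into a translate of a subtorus.
\end{Theorem}

\begin{proof}
The rational first integrals of a family of invariant vector fields on a torus form a field generated by characters. Hence the reduction of a coisotropic translate of a subtorus has log-canonical generators, and it suffices to prove the first assertion.

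Suppose that $\C(Y)^\iota=\C(z_0,\dots,z_N)$ with log-canonical $z_a$, where $N=3n-7$. The Goldman bracket has corank one, so the Casimirs of both $\C(Y)$ and $\C(Y)^\iota$ form the field $\C(c)$, where $c=\prod_ey_e$. By the first sentence of the proof, after a monomial change of the $z_a$ we have $\C(c)=\C(z_0)$.

Fix a general value of $c$. We obtain $N$-dimensional tori $Y_c\subset Y$ and $Y'_c$, the second with coordinates $z_1,\dots,z_N$. Both carry invariant symplectic forms, and $Y_c/\iota$ is symplectically birational to $Y_c'$. So an invariant volume form $\Omega'$ on $Y'_c$ pulls back to an invariant volume form $\Omega$ on $Y_c$. As coordinates on $Y_c$, take all shear coordinates except $y_n$. Then $\iota$ exchanges $n-3$ pairs of coordinates and fixes the others.

For $\beta\in\R^N$, let $\operatorname{val}_\beta$ be the monomial valuation of $\C(Y_c)$ with weight $\beta$. Put
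\[
\Theta(\beta)=(\operatorname{val}_\beta z_1,\dots,\operatorname{val}_\beta z_N).
\]
This map is continuous and $\iota$-invariant, and it is linear with integer coefficients on each cone of a finite rational fan.

By \cite[Lemma~1.8]{GHK}, the divisorial valuations along which the invariant volume form of a torus has a pole are exactly the monomial valuations with nonzero integer weight. In a finite extension, divisorial valuations restrict and extend to divisorial valuations, and the quantity $1+\operatorname{ord}\Omega'$ is multiplied by the ramification index. So poles of $\Omega$ correspond to poles of $\Omega'$. The Galois group permutes the extensions of a valuation transitively. Hence $\Theta$ induces a bijection $\Q^N/\iota\to\Q^N$.

The image of $\Theta$ and the set $\{(\beta,\beta')\mid\Theta(\beta)=\Theta(\beta')\}$ are finite unions of closed rational cones. So $\Theta$ also induces a continuous bijection $\R^N/\iota\to\R^N$. By homogeneity this bijection is proper, and therefore a homeomorphism. However,
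\[
\R^N/\iota\cong\R^{2n-4}\times\operatorname{Cone}\bigl(\R\mathbb P^{n-4}\bigr).
\]
The local homology of this space at the origin in degree $2n-2$ is $H_1(\R\mathbb P^{n-4};\Z)=\Z/2$, whereas the local homology of $\R^N$ has no torsion. This is a contradiction.
\end{proof}

\end{document}
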